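\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{algorithm,algpseudocode}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}

\title{DBSCAN: An Elementary Proof of the Optimal Rate\\ for Cluster Tree Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Lu and Rinaldo proved that a modification of DBSCAN estimates the cluster
tree of an $\alpha$-H\"older density at the rate
$(\log n/n)^{\alpha/(2\alpha+d)}$, provided that the density is regular just
above its split levels. We give a simpler proof of this theorem. It uses no
empirical process theory: the only concentration result needed is Bernstein's
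inequality for a single sum. It also treats all levels at once, because the
parts of a fixed ball lying above the various levels are nested, so that one
sample point serves them all. As a result, the VC condition on the kernel, the
covering condition on the level sets and the finiteness of the set of split
levels are no longer required. For $\alpha\le2$ the same argument gives the
rate with no condition at the split levels.
\end{abstract}

\section{Introduction}

Density-based clustering turns the grouping of data into an estimation problem.
The clusters of a density $p$ on $\R^d$ are the connected components of its
upper level sets. Ordered by inclusion, they form the \emph{cluster tree}, which
is to be recovered from an i.i.d.\ sample. The DBSCAN algorithm of
\citet{ester} does this cheaply at any given level: it discards the sample
points at which the estimated density is low and links the remaining ones that
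are close together.

\citet{wlr} determined how accurate this procedure is for smooth densities.
Their main theorem (Theorem~1 in the arXiv version, whose numbering we follow)
concerns H\"older densities of any degree $\alpha>1$. It states that DBSCAN, run
with a higher-order kernel, tells apart all clusters separated by a valley of
depth of order $(\log n/n)^{\alpha/(2\alpha+d)}$, under two geometric conditions
at the levels where clusters split. A separate theorem of theirs, which we do
not revisit, gives a lower bound of this order up to the logarithm.

Their proof rests on two probabilistic facts. The first is a bound on the error
of the kernel estimator that is uniform over $\R^d$; it is imported from
empirical process theory. The second is that the sample is dense in a level set
just above each split level. This is shown by placing a net inside each of these
sets and taking a union bound over the nets and over the split levels.

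In this paper we replace both by simpler arguments. The algorithm evaluates the
estimator only at the $n$ sample points, so Bernstein's inequality suffices for
the first. For the second, fix a ball $B$. Among the sets $B\cap\{p\ge t\}$ of
probability at least $m$ there is a smallest, and a sample point in that one
lies in all the others. One grid of balls therefore handles every level, without
reference to the geometry of the level sets or to the number of split levels.
The theorem then follows in two short deterministic steps. Apart from calculus,
the complete proof quotes only Bernstein's inequality and two textbook facts
about connected sets.

\subsection*{Related work}

The consistency of cluster tree estimators was first studied by
\citet{hartigan}. Finite sample rates are due to \citet{cdkl}, from whom comes
the now customary division of the analysis into a separation step and a
connectedness step. \citet{steinwart} developed the estimation of split levels
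and introduced the separation exponent that appears below. DBSCAN and related
kernel methods are analyzed by \citet{ss}, \citet{jiang} and \citet{sst}, with
other assumptions and other measures of error. The only earlier proof known to
us of the theorem considered here is that of \citet{wlr}. We keep its outline,
and our Lemma~\ref{lem:split} condenses their Proposition~1 and Corollary~1,
using the same compactness argument.

Our probabilistic tools also have precedents. \citet{bnrsw} avoid a VC bound
over all balls by considering only the concentric families of balls around
sample points and around the points of a fixed net. Lemmas~\ref{lem:kde}
and~\ref{lem:cover} are in the same spirit, with nested level sets in the role of
concentric balls. \citet{cgos} analyze neighborhood graphs filtered by density
estimates that are needed only at the data points. Showing that a sample is
dense by a union bound over a grid is classical in set estimation; see, e.g.,
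\citet{cuevas}.

\subsubsection*{Organization of the paper}

Sections~\ref{sec:tree} and~\ref{sec:alg} recall the estimation problem and the
algorithm. Section~\ref{sec:rate} states three lemmas, the theorem and two
complements. Section~\ref{sec:disc} compares the two proofs.
Appendix~\ref{app:prelim} lists the facts we quote, and
Appendix~\ref{app:proofs} contains all the proofs.

\subsubsection*{Notation}

The sample $\X=\{X_1,\dots,X_n\}$ is drawn i.i.d.\ from a distribution $P$ on
$\R^d$ whose density $p$ is continuous and compactly supported. We abbreviate
$\{x\in\R^d:p(x)\ge t\}$ to $\{p\ge t\}$, and likewise for $\{p>t\}$. The closed
Euclidean ball is $B(x,r)$, Lebesgue measure is $\mathcal L$, and
$V_d=\mathcal L(B(0,1))$. ``Component'' means connected component. We write
$u_n\asymp v_n$ if $u_n/v_n$ is bounded away from $0$ and $\infty$. The density
and the kernel do not vary with $n$, and implicit constants may depend on them.

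\section{Cluster Tree Estimation}\label{sec:tree}

A cluster tree estimator assigns to each level $\lambda\ge0$ a family of
disjoint subsets of $\X$, its \emph{clusters}, in such a way that any two
clusters are disjoint or nested. We judge it by the criterion of
\citet[Definitions~2 and~3]{wlr}.

\begin{definition}
Let $A,A'$ be subsets of the support, let $\lambda=\inf_{A\cup A'}p$ and let
$0<\delta<\lambda$. The sets are \emph{$\delta$-separated} if they lie in two
different components of $\{p>\lambda-\delta\}$.
\end{definition}

\begin{definition}
An estimated tree is \emph{$\delta$-accurate} if, for all connected
$\delta$-separated sets $A,A'$ that both meet $\X$, the smallest clusters
containing $A\cap\X$ and $A'\cap\X$ are disjoint. An estimator is
\emph{$\delta$-consistent with rate $\delta_n\to0$} if the probability that it
is not $\delta_n$-accurate decays polynomially in $n$.
\end{definition}

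To verify accuracy it is enough to find, for each such pair, one level at which
$A\cap\X$ and $A'\cap\X$ are contained in two different clusters. The smallest
clusters containing them are then subsets of these two.

\section{The Modified DBSCAN Algorithm}\label{sec:alg}

Given a kernel $K$ and a bandwidth $h>0$, let
\[
\widehat p_h(x)=\frac1{nh^d}\sum_{j=1}^nK\Big(\frac{x-X_j}h\Big).
\]
The procedure below is Algorithm~2 of \citet{wlr}. Raising the level only deletes
vertices, so its output is a cluster tree estimator.

\begin{algorithm}[ht]
\caption{Modified DBSCAN}\label{alg}
\begin{algorithmic}
\State \textbf{Input:} the sample $\X$, a kernel $K$, a bandwidth $h$.
\State 1. Evaluate $\widehat p_h(X_1),\dots,\widehat p_h(X_n)$.
\State 2. For $\lambda\ge0$, let $\G_\lambda$ be the graph on
$\{X_i:\widehat p_h(X_i)\ge\lambda\}$ in which two vertices are adjacent when
their distance is less than $2h$.
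\State \textbf{Output:} the components of $\G_\lambda$, for every $\lambda\ge0$.
\end{algorithmic}
\end{algorithm}

\section{Clustering Consistency for H\"older Densities}\label{sec:rate}

\subsection{H\"older densities}

Let $\alpha,L>0$ and $\ell=\lfloor\alpha\rfloor$. The class $\Sigma(L,\alpha)$
consists of the $\ell$ times continuously differentiable functions with
$|D^\beta p(x)-D^\beta p(y)|\le L\|x-y\|^{\alpha-\ell}$ for all $x,y\in\R^d$ and
all multi-indices $\beta$ with $|\beta|=\ell$. (For integer $\alpha$ the
convention $\ell=\alpha-1$ works equally well.) A bounded integrable kernel $K$
is \emph{$\alpha$-valid} if $\int K=1$, $\int\|u\|^\alpha|K(u)|\,du<\infty$ and
$\int u^\beta K(u)\,du=0$ for $1\le|\beta|\le\ell$. From now on,
\begin{equation}\label{eq:standing}
p\in\Sigma(L,\alpha),\qquad K\text{ is $\alpha$-valid},\qquad
h\asymp(\log n/n)^{1/(2\alpha+d)}.
\end{equation}
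We set $M=Ld^\ell/\ell!$ and $\sigma^2=\|p\|_\infty\int K^2$.

\begin{lemma}\label{lem:kde}
Let
$a_n=4\sigma\sqrt{\log n/(nh^d)}+Mh^\alpha\int\|u\|^\alpha|K(u)|\,du$, so that
$a_n\asymp h^\alpha$. For all large $n$, with probability at least $1-1/n$,
\begin{equation}\label{eq:kde}
\max_{1\le i\le n}|\widehat p_h(X_i)-p(X_i)|\le a_n.
\end{equation}
\end{lemma}

\subsection{The split levels}

\begin{definition}
A number $s\ge0$ is a \emph{split level} of $p$ if some component of
$\{p\ge s\}$ contains two different components of $\{p>s\}$.
\end{definition}

For $s>0$ this is Definition~4 of \citet{wlr}. Since $\{p\ge0\}=\R^d$, zero is a
split level exactly when $\{p>0\}$ is disconnected.

\begin{lemma}\label{lem:split}
If $x$ and $y$ lie in different components of $\{p>u_0\}$, where $u_0\ge0$, then
they lie in different components of $\{p>s\}$ for some split level $s\le u_0$.
\end{lemma}

\subsection{Rate of consistency}

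The next lemma supplies the sample points that hold a cluster together. It holds
at all levels simultaneously and assumes nothing about the shape of the level
sets.

\begin{lemma}\label{lem:cover}
Let $m>0$. With probability at least $1-O(h^{-d})e^{-nm}$, the following holds
for all $x$ in the support and all $t\ge0$:
\begin{equation}\label{eq:cover}
P\big(B(x,h/4)\cap\{p\ge t\}\big)\ge m
\quad\Longrightarrow\quad
\text{some $X_j$ has $\|X_j-x\|<h$ and $p(X_j)\ge t$}.
\end{equation}
The implicit constant depends only on $d$ and the diameter of the support.
\end{lemma}

We use two of the conditions of \citet{wlr}: the inner cone half of their
condition \textbf{C}, and their separation condition.

\medskip\noindent
\textbf{C1.} There are $\delta_0,r_I,c_I>0$ such that, for every split level
$s$, every $t\in(s,s+\delta_0]$, every $x\in\{p\ge t\}$ and every
$r\in(0,r_I]$,
\[
\mathcal L\big(B(x,r)\cap\{p\ge t\}\big)\ge c_IV_dr^d.
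\]
\textbf{S($\alpha$).} There are $\delta_S,c_S>0$ such that, for every split level
$s$ and every $\eta\in(0,\delta_S]$, points of $\{p\ge s+\eta\}$ that lie in
different components of $\{p>s\}$ are at distance at least $c_S\eta^{1/\alpha}$.

\begin{theorem}\label{thm:main}
Let $p$ be a compactly supported density, and assume \eqref{eq:standing},
\textup{\textbf{C1}} and \textup{\textbf{S($\alpha$)}}. Let $a_n$ be as in
Lemma~\ref{lem:kde}, or any other vanishing sequence for which the conclusion of
that lemma holds, and put
\[
\delta_n=2a_n+(2h/c_S)^\alpha .
\]
For all large $n$, with probability at least
\[
1-\frac1n-O\Big(h^{-d}\exp\big(-n^{\alpha/(2\alpha+d)}\big)\Big),
\]
the output of Algorithm~\ref{alg} is $\delta$-accurate for every
$\delta\ge\delta_n$. In particular, the algorithm is $\delta$-consistent with a
rate of order $(\log n/n)^{\alpha/(2\alpha+d)}$.
\end{theorem}

This contains Theorem~1 of \citet{wlr}. Their rate is $2a_n+(4h/c_S)^\alpha$,
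and their $a_n$ bounds $\|\widehat p_h-p\|_\infty$ with probability at least
$1-1/n$, so it is an admissible choice here. Their probability bound is the one
above, with an unspecified constant in the exponent. They assume in addition a
covering condition \textbf{C2}, a VC condition on $K$, finitely many split levels
and a connected support.

The last of these assumptions serves in their proof to exclude a split at level
zero; that is, it is used to mean that $\{p>0\}$ is connected. In that case our
split levels are the same as theirs. Theorem~\ref{thm:main} also allows a split
at zero, provided that the two conditions hold there.

\subsection{The role of the conditions}

The two results of this subsection are not needed for Theorem~\ref{thm:main}.
The first shows that, for $\alpha>2$, connectedness of the \emph{closed} support
is not enough to exempt the level zero. Some reading of the original hypothesis
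such as the one just given is therefore necessary.

\begin{proposition}\label{prop:zero}
Let $d=1$ and $\alpha>2$. For some $L$ there is a density
$p\in\Sigma(L,\alpha)$, with support $[-1,1]$ and no positive split level, such
that under \eqref{eq:standing} and for any positive $\delta_n=O(h^\alpha)$, the
probability that the output of Algorithm~\ref{alg} is $\delta_n$-accurate tends
to zero.
\end{proposition}

For $\alpha\le2$, on the other hand, no geometric condition is needed.
\citet{wlr} show this for $\alpha\le1$, and for $\alpha=2$ they verify their
conditions for Morse densities. Since Lemma~\ref{lem:cover} is not tied to the
split levels, it gives the general case directly.

\begin{proposition}\label{prop:two}
If $\alpha\le2$, then Theorem~\ref{thm:main} holds without
\textup{\textbf{C1}} and \textup{\textbf{S($\alpha$)}}, with
$\delta_n=2a_n+2M(2h)^\alpha$.
\end{proposition}

\section{Discussion}\label{sec:disc}

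Like the original, our proof descends to the level at which two sets split and
then checks separation and connectedness slightly above it. The savings are in
three places.

\begin{enumerate}
\item \emph{Density estimation.} The original proof invokes a supremum norm bound
of \citet{ss}; see also \citet{gine}. Such bounds rely on Talagrand's inequality
and on entropy estimates for VC classes. Here there is one application of
Bernstein's inequality and a union bound over $n$ points.

\item \emph{Covering.} The original proof builds a net in each relevant level set
using \textbf{C2}, bounds the mass near each net point using the smallest split
level, and sums over the finitely many split levels. Here the good event is
defined from a single grid, before any split level is chosen.

\item \emph{The graph.} The original proof partitions the vertices by the
components of an auxiliary level set above the split level, and must transfer
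\textbf{S($\alpha$)} to those components. We apply \textbf{S($\alpha$)} directly
to the two ends of an edge. We also work with balls of radius $h$, which match
the edges of the algorithm, rather than $2h$. This accounts for the smaller
constant in $\delta_n$.
\end{enumerate}

\appendix

\section{Preliminaries}\label{app:prelim}

We quote two facts from topology \citep[Chapter~6]{engelking}. The components of
an open subset of $\R^d$ are path connected. The intersection of a nested family
of compact connected subsets of $\R^d$ is connected.

We also quote Bernstein's inequality \citep[Chapter~2]{blm}. If $\xi_j$ are
finitely many independent centered variables with $|\xi_j|\le b$ and
$\sum_j\E\xi_j^2\le v$, then for $u>0$,
\[
\mathbb P\Big(\Big|\sum_j\xi_j\Big|>u\Big)\le
2\exp\Big(-\frac{u^2}{2v+2bu/3}\Big).
\]

\section{Proofs from Section~\ref{sec:rate}}\label{app:proofs}

\subsection{Proofs of the lemmas}

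\begin{proof}[Proof of Lemma~\ref{lem:kde}]
Let $p_h(x)=\E\widehat p_h(x)=\int K(u)p(x-hu)\,du$. By Taylor's theorem and
$\sum_{|\beta|=\ell}1/\beta!=d^\ell/\ell!$, the value $p(x-hu)$ is within
$M\|hu\|^\alpha$ of its Taylor polynomial of degree $\ell$ at $x$. That
polynomial integrates against $K$ to $p(x)$, so
$|p_h(x)-p(x)|\le Mh^\alpha\int\|u\|^\alpha|K(u)|\,du$ for all $x$.

Put $N=nh^d$, and note that $N/\log n\asymp h^{-2\alpha}\to\infty$. Fix $i$ and
condition on $X_i=x$. Then
\[
N\big(\widehat p_h(x)-p_h(x)\big)=\sum_{j=1}^n\xi_j,\qquad
\xi_j=K\Big(\frac{x-X_j}h\Big)-h^dp_h(x).
\]
Each $|\xi_j|$ is at most $b=2\|K\|_\infty$. The terms with $j\ne i$ are
independent and centered, with variances at most $\sigma^2h^d$. Apply
Bernstein's inequality to them with $v=\sigma^2N$ and
$u=3\sigma\sqrt{N\log n}$. As $u=o(N)$, for large $n$ we have
$2v+2bu/3\le3\sigma^2N$, and the tail probability is at most $2n^{-3}$,
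uniformly in $x$. By a union bound over $i$, outside an event of probability
$2n^{-2}\le1/n$,
\[
\max_i|\widehat p_h(X_i)-p_h(X_i)|\le\frac{u+b}N\le4\sigma\sqrt{\frac{\log n}N}
\]
for large $n$. Adding the bound on $|p_h-p|$ gives \eqref{eq:kde}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $s$ be the infimum of the $u\in[0,u_0]$ for which $x$ and $y$ lie in
different components of $\{p>u\}$. They lie in different components of
$\{p>s\}$. Otherwise a path would join them in this open set, and the minimum of
$p$ on the path would exceed $s$. The same path would then lie in $\{p>u\}$ for
all $u$ slightly above $s$, contradicting the definition of $s$.

It remains to join $x$ and $y$ within $\{p\ge s\}$. If $s=0$, this set is
$\R^d$. If $s>0$, then for $0<u<s$ the component of $\{p\ge u\}$ containing $x$
is compact and contains $y$. These components are nested, so their intersection
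is a connected subset of $\{p\ge s\}$ containing $x$ and $y$. Hence $s$ is a
split level.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Take a grid $Z$ of $O(h^{-d})$ points such that each point of the support is
within $h/4$ of $Z$. For $z\in Z$, consider the sets $B(z,h/2)\cap\{p\ge t\}$,
$t\ge0$, that have probability at least $m$. If there are any, there is a
smallest one, $Q_z$, because the sets decrease in $t$, their probability is
left-continuous in $t$, and they are empty for large $t$. The sample misses
$Q_z$ with probability at most $(1-m)^n\le e^{-nm}$. So, with probability at
least $1-|Z|e^{-nm}$, it meets every $Q_z$.

On this event, let $x$ and $t$ satisfy the premise of \eqref{eq:cover}, and take
$z\in Z$ within $h/4$ of $x$. Then
$B(x,h/4)\subset B(z,h/2)\subset B(x,3h/4)$. By the first inclusion,
$B(z,h/2)\cap\{p\ge t\}$ has probability at least $m$, so it contains $Q_z$ and
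hence a sample point. By the second, that point is at distance less than $h$
from $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $\eta=(2h/c_S)^\alpha$ and $m=\eta\,c_IV_d(h/4)^d$. Then
$nm\asymp nh^{\alpha+d}\asymp
n^{\alpha/(2\alpha+d)}(\log n)^{(\alpha+d)/(2\alpha+d)}$. Take $n$ so large that
\[
nm\ge n^{\alpha/(2\alpha+d)},\qquad
\delta_n\le\min\{\delta_0,\delta_S\},\qquad h/4\le r_I .
\]
Then \eqref{eq:kde} and \eqref{eq:cover} both hold with the stated probability.
We work on this event.

Let $\delta\ge\delta_n$, let $A,A'$ be connected $\delta$-separated sets that
meet $\X$, and let $\lambda=\inf_{A\cup A'}p$. Apply Lemma~\ref{lem:split} to
one point of each set. Since the sets are connected, we obtain a split level
$s\le\lambda-\delta$ such that $A$ and $A'$ lie in different components of
$\{p>s\}$. Set
\[
t=s+\delta_n\le\lambda,\qquad \G=\G_{t-a_n}.
\]
By \eqref{eq:kde}, every sample point in $\{p\ge t\}$ is a vertex of $\G$, and
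every vertex of $\G$ lies in $\{p\ge t-2a_n\}=\{p\ge s+\eta\}$.

\medskip\noindent
\textbf{Step 1: separation.} By \textbf{S($\alpha$)}, vertices in different
components of $\{p>s\}$ are at distance at least $c_S\eta^{1/\alpha}=2h$, so they
are not adjacent. Hence no component of $\G$ meets both $A$ and $A'$.

\medskip\noindent
\textbf{Step 2: connectedness.} Let $x\in A$. Since $p(x)\ge t\ge\eta$,
condition \textbf{C1} gives
\[
P\big(B(x,h/4)\cap\{p\ge t\}\big)\ge t\,c_IV_d(h/4)^d\ge m .
\]
By \eqref{eq:cover}, some vertex of $\G$ is at distance less than $h$ from $x$.
Any two such vertices are adjacent, so they all belong to one component
$\Gamma(x)$ of $\G$. The same vertex serves for all points near $x$, so $\Gamma$
is locally constant on the connected set $A$, and therefore constant. Each
$x\in A\cap\X$ is itself a vertex and so belongs to $\Gamma(x)$. Thus $A\cap\X$
lies in one component of $\G$, and likewise $A'\cap\X$.

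\medskip
By Step~1 these two components are different, which proves the theorem.\qed

\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Let $p(x)$ be proportional to $x^2\max\{1-x^2,0\}^k$, for an integer
$k>\alpha+1$. It lies in $\Sigma(L,\alpha)$ for some $L$. On each of $[-1,0]$
and $[0,1]$ it rises strictly from zero and then falls strictly to zero, so it
has no positive split level.

Take $A=[h/4,h/2]$ and $A'=-A$. We have
$\inf_{A\cup A'}p\asymp h^2$, $\delta_n=o(h^2)$ and $p(0)=0$, so these sets are
$\delta_n$-separated for large $n$. Since $nP(A)\asymp nh^3\to\infty$, with
probability tending to one there are sample points $X_i\in A$ and $X_j\in A'$,
and then $|X_i-X_j|\le h$. Consider any cluster containing $X_i$ and any cluster
containing $X_j$. At the lower of their two levels both points are vertices, and
they are adjacent. The cluster at that level therefore contains both points and
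meets the other cluster.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $g=0$ if $\ell=0$, and $g=\nabla p$ otherwise. Taylor's theorem gives
\begin{equation}\label{eq:affine}
|p(y)-p(x)-g(x)\cdot(y-x)|\le M\|y-x\|^\alpha\qquad(x,y\in\R^d).
\end{equation}
(If $\ell=2$, the second derivatives vanish off the support and are therefore
bounded by $L$.) Put $\eta=M(2h)^\alpha$ and $m=\eta V_d(h/4)^d/2$. As before,
\eqref{eq:kde} and \eqref{eq:cover} hold with the stated probability. Given
$\delta$, $A$, $A'$ and $\lambda$ as in the proof of Theorem~\ref{thm:main}, set
$t=\lambda-\eta$ and $\G=\G_{t-a_n}$. Since
$\lambda>\delta\ge2a_n+2\eta$, we have $t>2a_n+\eta$. Every sample point in
$\{p\ge t\}$ is a vertex, and every vertex has
$p\ge t-2a_n\ge\lambda-\delta+\eta$.

Let $z$ lie on the segment between two adjacent vertices. One of the two, say
$y$, satisfies $g(z)\cdot(y-z)\le0$, and then \eqref{eq:affine} gives
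$p(z)>p(y)-\eta\ge\lambda-\delta$. So adjacent vertices lie in the same
component of $\{p>\lambda-\delta\}$, which yields the conclusion of Step~1.

For $x\in A\cup A'$, \eqref{eq:affine} gives $p(y)\ge t$ at every
$y\in B(x,h/4)$ with $g(x)\cdot(y-x)\ge0$. These points fill at least half of
the ball, so $P(B(x,h/4)\cap\{p\ge t\})\ge m$. The rest of Step~2 applies
unchanged.
\end{proof}

\end{document}
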